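\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\bar}{\overline}

\begin{document}
\title{Relative Manin--Mumford for K\"ahler families of complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
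Let $\cA\to S$ be a family of $g$-dimensional complex tori which has a K\"ahler compactification. Neither the base nor the fibers need be algebraic. We prove the relative Manin--Mumford conjecture for such families: if a generating meromorphic section is torsion on a Zariski dense set, then its Betti map is generically a submersion, and so $\dim S\ge g$. We also determine the generic rank of the Betti map of every generating meromorphic section. Both results are deduced from the known algebraic case by means of a structure theorem for sections. We give applications to fiberwise translations of compact K\"ahler manifolds and to subvarieties of height zero. Without the K\"ahler hypothesis the conjecture is false, already for two-dimensional tori over $\mathbb{P}^1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bar S$ be a compact connected K\"ahler manifold, and let $S\subseteq\bar S$ be the complement of a proper closed analytic subset. Let $\pi\colon\cA\to S$ be a family of complex tori of dimension $g$, that is, a proper holomorphic submersion, equipped with a zero section, whose fibers are complex tori.

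We call the family \textbf{K\"ahler} if $\pi$ is the restriction over $S$ of a holomorphic map $\bar\cA\to\bar S$, where $\bar\cA$ is a compact connected K\"ahler manifold in which the zero section has analytic closure. A holomorphic section $P$ of $\pi$ is \textbf{meromorphic} if its image has analytic closure. The Zariski closed subsets of $S$ and $\cA$ are the traces of closed analytic subsets of $\bar S$ and $\bar\cA$. Abelian schemes over smooth quasi-projective varieties are K\"ahler families. There are also non-isotrivial K\"ahler families which carry no polarization; see Example~\ref{EgNonAlg}.

Locally on $S$, choose a holomorphic basis $\omega_1,\ldots,\omega_{2g}$ of the period lattice and write a logarithm of $P(s)$ as $\sum_i b_i(s)\omega_i(s)$ with $b_i(s)\in\R$. The real-analytic map $b_P=(b_i)$ to $\R^{2g}/\Z^{2g}$ is the \textbf{Betti map} of $P$. Denote its maximal real rank by $\rk(P)$. The point $P(s)$ is torsion exactly when $b_P(s)$ is rational. We say that $P$ \textbf{generates} $\cA$ if no non-zero multiple of $P$ lies in a proper family of subtori, even over a finite \'etale cover of $S$.

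Our \textbf{\textit{goal}} is to decide when the torsion values of $P$ are Zariski dense.

For abelian schemes this is the relative Manin--Mumford conjecture of Pink and Zannier \cite{Pink,Zannier}. Masser and Zannier treated curves in a series of papers, among them \cite{MZ12,MZ20}, and Gao and Habegger \cite{GH} proved the conjecture in general. Barroero, Capuano, Ge and Tropeano \cite{BCGT} have since gone beyond torsion points, under a non-degeneracy hypothesis. All these proofs use heights and Galois orbits, which have no meaning for a non-algebraic torus. To our knowledge the K\"ahler case has remained open. We settle it.

\begin{thm}[Relative Manin--Mumford]\label{ThmRMM}
Let $P$ be a meromorphic section which generates the K\"ahler family $\cA\to S$. Set $S_{\mathrm{tor}}=\{s\in S: P(s)\text{ is torsion}\}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $S_{\mathrm{tor}}$ is Zariski dense in $S$.
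\item[(ii)] $\rk(P)=2g$.
\item[(iii)] $S_{\mathrm{tor}}$ is dense in $S$ for the usual topology.
\end{enumerate}
In particular $S_{\mathrm{tor}}$ is not Zariski dense if $\dim S<g$.
\end{thm}

This includes the statement for an irreducible Zariski closed subset $X\subseteq\cA$. Indeed, the pullback of $\cA$ to the smooth locus of $X$ is a K\"ahler family with a tautological meromorphic section. Say that $X$ generates $\cA$ if this section generates. If so, and if torsion points are Zariski dense in $X$, then $\dim X\ge g$.

Condition (ii) can be tested geometrically. Let $\var(P)$ be the number of moduli of the pairs $(\cA_s,P(s))$, as defined in $\mathsection$\ref{SubsecLinear}. Write $g_{\cD}$ for the relative dimension of a family $\cD$.

\begin{thm}[Generic rank]\label{ThmRank}
Let $P$ be a meromorphic section which generates the K\"ahler family $\cA\to S$. Then
\[
\rk(P)=2\min_{\cD}\big(g_{\cD}+\var(P\bmod\cD)\big),
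\]
where $\cD$ runs over the families of subtori of $\cA$ over finite \'etale covers of $S$.
\end{thm}

For abelian schemes this formula is due to Gao \cite{Gao}, after work of Andr\'e, Corvaja and Zannier \cite{ACZ}. The closest result in the non-projective setting that we know of is by Amerik and Cantat \cite{AC}. They prove that the rank is maximal for the Betti map of a parabolic automorphism of a hyperk\"ahler manifold with a Lagrangian fibration.

The K\"ahler hypothesis cannot be dropped.

\begin{thm}\label{ThmTwistor}
There exist a holomorphic family of two-dimensional complex tori over $\mathbb{P}^1$ and a generating holomorphic section whose torsion values are dense in $\mathbb{P}^1(\C)$.
\end{thm}

\subsection{Two applications}
The first application concerns dynamics. No section of the fibration is required.

\begin{cor}\label{CorDyn}
Let $p\colon Y\to\bar B$ be a surjective holomorphic map of compact connected manifolds, with $Y$ K\"ahler, and let $\phi$ be a bimeromorphic transformation of $Y$. Assume that over a dense Zariski open $B\subseteq\bar B$ the map $p$ is a submersion whose fibers are $g$-dimensional tori, and that $\phi$ is holomorphic there and acts on each fiber by a translation. Assume also that $\phi$ has a Zariski dense orbit in one of these fibers.

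If the periodic points of $\phi$ in $p^{-1}(B)$ are Zariski dense, then they are dense for the usual topology, and $\dim B\ge g$.
\end{cor}

For the second, note that a K\"ahler class on $\bar\cA$ defines a semi-positive Betti form $\omega$ on $\cA$; see $\mathsection$\ref{SubsecPol}. Let $X\subseteq\cA$ be irreducible, Zariski closed and dominant to $S$, with general fiber of dimension $k$. We say that $X$ has \textbf{height zero} if $\omega^{k+1}$ vanishes on its smooth locus. For abelian schemes, describing such $X$ is the content of the geometric Bogomolov conjecture, proved in characteristic $0$ in \cite{GH19,CGHX}.

\begin{cor}\label{CorBog}
Assume that $X$ generates $\cA$ and has height zero. After replacing $S$ by a finite \'etale cover and $X$ by a component of its preimage, there is a family of subtori $\cD$ such that $\cA/\cD=A_0\times S$ is constant and $X$ is the preimage of $Z\times S$, for an analytic subset $Z\subseteq A_0$.
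\end{cor}

\subsection{The structure of a section}
The arithmetic input of this paper is the theorem of Gao and Habegger, which we quote. Our contribution is the following reduction. A section is \textbf{flat} if its Betti map is locally constant.

\begin{thm}\label{ThmStructure}
Let $P$ be a meromorphic section of a K\"ahler family $\cA\to S$. After a base change as in $\mathsection$\ref{SubsecBase}, there exist
\begin{itemize}
\item families of subtori $\cB\subseteq\cC\subseteq\cA$, an integer $N\ge1$, and a flat section $\sigma$ of $\cA$ such that $NP-\sigma$ is a section of $\cC$;
\item an abelian scheme $\cG$ over a smooth irreducible quasi-projective variety $T$, with an algebraic section $R$;
\item a dominant holomorphic map $f\colon S\to T$, meromorphic on $\bar S$, and an isogeny $\cC/\cB\to f^*\cG$;
\end{itemize}
such that:
\begin{enumerate}
\item[(i)] the isogeny maps the class of $NP-\sigma$ to $f^*R$;
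\item[(ii)] $\rk(P)=2g_{\cB}+\rk(R)$;
\item[(iii)] $\sigma=0$ if $S_{\mathrm{tor}}$ is Zariski dense.
\end{enumerate}
\end{thm}

The Betti map is therefore submersive along $\cB$ and constant modulo $\cC$, and what remains is algebraic. For a constant family this is close to Ueno's description of subvarieties of a torus \cite[\S10]{Ueno}. Related results on torus fibrations of K\"ahler manifolds are due to Fujiki \cite{Fujiki83} and to Campana, Claudon and Eyssidieux \cite{CCE}.

The proof has two main steps. A Gauss map shows that $P$ sends each general fiber of the algebraic reduction of $\bar S$ onto a coset, which defines $\cB$. Modulo $\cB$, we integrate $db_P\wedge db_P$ and obtain a rational bivector whose inverse is a polarization. This second step is a relative form of the classical fact that a torus generated by a curve is algebraic.

\subsection{Outline of the paper}
Notation is fixed in $\mathsection$\ref{SecNotation}, and $\mathsection$\ref{SecAlg} states the two algebraic theorems we use. In $\mathsection$\ref{SecBoundary} we show that only a polarizable factor of $\cA$ can degenerate. The two steps above are carried out in $\mathsection$\ref{SecCompact}, over a compact base. Theorems~\ref{ThmStructure}, \ref{ThmRMM} and~\ref{ThmRank} are proved in $\mathsection$\ref{SecMain}, and the corollaries in $\mathsection$\ref{SecApp}. Appendix~\ref{SecExamples} contains the examples, including the proof of Theorem~\ref{ThmTwistor}.

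\section{Conventions and notation}\label{SecNotation}

\subsection{Base change}\label{SubsecBase}
Let $S'$ be Zariski open in a compact connected K\"ahler manifold $\bar{S'}$, and let $\bar{S'}\to\bar S$ be a holomorphic map sending $S'$ into $S$. The pullback to $S'$ of a K\"ahler family is K\"ahler, as one sees by resolving the main component of the fiber product. Meromorphic sections pull back to meromorphic sections.

By a \textbf{base change} we mean the case where $S'$ is a connected finite \'etale cover of a dense Zariski open subset of $S$. A suitable $\bar{S'}$ exists by the theorems of Grauert--Remmert and Hironaka, and we may blow it up further.

\subsection{Local systems and the Betti map}\label{SubsecLinear}
Let $V_\Z$ be the local system of the groups $H_1(\cA_s,\Z)$, and set $V=V_\Z\otimes\Q$. The identification $V_{\R,s}=\operatorname{Lie}\cA_s$ gives a complex structure $J=J_s$ on $V_\R$. Families of subtori correspond to sub-local systems $W\subseteq V$ with $W_\R$ stable under $J$. By analytic continuation it suffices to check stability on a non-empty open set.

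The fundamental group of a dense Zariski open subset surjects onto $\pi_1(S)$. So a family of subtori defined after a base change is already defined over a finite \'etale cover of $S$. In particular a generating section remains generating after a base change.

The differential $\beta_P=db_P$ is a closed $V_\R$-valued $1$-form on $S$, and its class comes from $H^1(S,V_\Z)$. Differentiating the holomorphic function $\sum_i b_i\omega_i$ shows that $\sum_i\omega_i\,db_i$ has type $(1,0)$. In other words
\begin{equation}\label{EqLinear}
\beta_P(\sqrt{-1}\,\xi)=J\beta_P(\xi)
\end{equation}
for every tangent vector $\xi$.

In a local flat trivialization, the map $s\mapsto(J_s,b_P(s))$ classifies the marked pair $(\cA_s,P(s))$. We define $\var(P)$ to be half of its maximal real rank. For an abelian scheme, it is the dimension of the image of $P$ in the universal abelian variety. Both $\rk$ and $\var$ are unchanged by base change, by isogeny, and by adding a flat section.

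\subsection{Real polarizations}\label{SubsecPol}
A \textbf{real polarization} is a flat $J$-invariant alternating form $Q$ on $V_\R$ such that $\langle x,y\rangle=Q(x,Jy)$ is positive definite. The family is \textbf{polarizable} if $Q$ can be chosen rational.

A K\"ahler family has a real polarization, given by restricting a K\"ahler class to the fibers. If $W$ defines a family of subtori, then
\begin{equation}\label{EqSplit}
V_\R=W_\R\oplus W_\R^{\perp}
\end{equation}
is a flat $J$-stable decomposition, not rational in general. Hence subfamilies and quotients inherit real polarizations.

In Betti coordinates $Q$ defines a closed $2$-form $\omega$ on $\cA$, the \textbf{Betti form}. By \eqref{EqLinear}, applied to the tautological section over $\cA$, it is a semi-positive $(1,1)$-form. Its kernel is that of the differential of the Betti coordinates.

For a family with a real polarization we use three results of Hodge theory; see \cite[4.5 and 7.22]{Schmid} and \cite[1.11--1.13]{Deligne}. They do not require $Q$ to be rational.
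\begin{enumerate}
\item[(H1)] Local monodromies around $\bar S\setminus S$ are quasi-unipotent.
\item[(H2)] $V$ is semisimple, and hence so are its tensor constructions.
\item[(H3)] The Hodge components of a global flat section of $V_\C$, or of $\operatorname{End}(V_\C)$, are flat.
\end{enumerate}
Let $E$ be the algebra of flat endomorphisms of $V_\R$. By (H3), conjugation by $e^{\theta J_s}$ preserves $E$, and its action on $E$ does not depend on $s$. The adjoint with respect to $Q$ has the same two properties. Hence so does the adjoint $y\mapsto y^*$ with respect to $\langle\,,\rangle$.

\begin{lemma}\label{LemFlat}
Assume that $\cA$ has a real polarization.
\begin{enumerate}
\item[(i)] Every flat section of a quotient $\cA/\cD$ has a non-zero multiple which is the class of a monodromy-invariant vector of $V_\R$.
\item[(ii)] If a flat section generates $\cA$, then $V$ and $J$ are constant.
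\end{enumerate}
\end{lemma}
\begin{proof}
A flat section is a point of a real torus which is fixed by the monodromy. The fixed points form a closed subgroup, whose Lie algebra is the space of invariant vectors. Such a subgroup has finitely many components, and invariant vectors lift by \eqref{EqSplit}. This gives (i).

By (H3) the invariant vectors define a constant family of subtori. It contains a non-zero multiple of any flat section, which gives (ii).
\end{proof}

\section{The algebraic case}\label{SecAlg}

Let $\cG\to T$ be an abelian scheme over a smooth irreducible quasi-projective complex variety. Let $R$ be an algebraic section which generates $\cG$; equivalently, the multiples of $R$ are Zariski dense in $\cG$.

\begin{thm}[Gao {\cite[Theorem~1.1]{Gao}}]\label{ThmGao}
After a base change there is an abelian subscheme $\cD\subseteq\cG$ with $\rk(R)=2g_{\cD}+2\var(R\bmod\cD)$.
\end{thm}

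\begin{thm}[Gao--Habegger \cite{GH}]\label{ThmGH}
If the torsion values of $R$ are Zariski dense in $T$, then $\rk(R)=2g_{\cG}$.
\end{thm}

The main theorem of \cite{GH} is usually quoted as a lower bound for the dimension. Applied to the image of $R\bmod\cD$ in the universal abelian variety, it gives $\var(R\bmod\cD)\ge g_{\cG}-g_{\cD}$ for every $\cD$. Together with Theorem~\ref{ThmGao} this is the form stated above.

\section{Behavior at the boundary}\label{SecBoundary}

We shall compactify the factors of $\cA$ separately. The first lemma allows us to compare compactifications. The argument with cycle spaces goes back to Fujiki and Lieberman.

\begin{lemma}\label{LemMero}
Let $\varphi\colon\cA_1\to\cA_2$ be a holomorphic homomorphism of K\"ahler families over $S\subseteq\bar S$. Then $\varphi$ sends meromorphic sections to meromorphic sections.
\end{lemma}
\begin{proof}
It suffices to show that the graph of $\varphi$ has analytic closure in $W=\bar\cA_1\times\bar\cA_2$. Write $W_s=\bar\cA_{1,s}\times\bar\cA_{2,s}$, and let $O\subseteq W$ be the product of the closures of the two zero sections.

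Let $\mathfrak{C}$ be the Barlet space of cycles of dimension $g_{\cA_1}$ in $W$. Its irreducible components are compact because $W$ is compact K\"ahler \cite{Fujiki78,Lieberman}. Consider the pairs $(Z,s)$ such that the support of $Z$ lies in $W_s$ and meets $O$. They form a closed analytic subset $\mathfrak{D}\subseteq\mathfrak{C}\times\bar S$. The graphs $Z_s$ of the maps $\varphi_s$ define a section of $\mathfrak{D}$ over $S$.

A cycle close to the submanifold $Z_s$ is a submanifold which is $C^1$-close to it. So if $(Z,s')\in\mathfrak{D}$ is close to $(Z_s,s)$, then $Z$ is the graph of a holomorphic map $\cA_{1,s'}\to\cA_{2,s'}$. This map sends $0$ to $0$ and agrees with $\varphi_{s'}$ on $H_1$, so it equals $\varphi_{s'}$.

The image of the section is therefore open and closed in $\mathfrak{D}|_S$. Its closure is an irreducible component of $\mathfrak{D}$, hence compact. The union of the corresponding cycles is analytic in $W$, and its part over $S$ is the graph of $\varphi$.
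\end{proof}

\begin{prop}\label{PropBoundary}
Let $P$ be a meromorphic section of a K\"ahler family $\cA\to S$. After a base change, $V=V'\oplus V''$ with both summands stable under $J$, and the following holds. Let $\cA'$ and $\cA''$ be the quotients of $\cA$ with rational homology $V/V''$ and $V/V'$, and let $P'$ and $P''$ be the images of $P$.
\begin{enumerate}
\item[(i)] $\cA'$ is the pullback of a universal abelian variety $\mathfrak{A}'$ over a fine moduli space. Every multiple of $P'$ defines a map $S\to\mathfrak{A}'$ which is meromorphic on $\bar S$.
\item[(ii)] $\cA''$ extends to a family of tori over $\bar S$, with a real polarization and torsion-free monodromy group. The section $P''$ extends holomorphically.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that the monodromy is trivial on $V_\Z/3V_\Z$ and that $\bar S\setminus S$ is a normal crossing divisor. Then the monodromy group of every quotient family is torsion-free.

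Using (H2), write $V=\bigoplus_iV_i$ as the sum of its isotypic components over $\Q$. The projectors are central idempotents of $E$. There are finitely many central idempotents, so conjugation by the connected group $\{e^{\theta J}\}$ fixes them. Thus each $V_i$ is stable under $J$. Let $V''$ be the sum of those $V_i$ for which $V_{i,\C}$ has a unitary irreducible constituent. Let $V'$ be the sum of the others.

(i) Let $x$ be a flat endomorphism of $V'_\C$ of type $(1,-1)$ or $(-1,1)$. Its image is a sub-local system contained in one Hodge summand. The flat Hermitian form attached to $Q$ is definite on that summand. So the image is unitary, and hence zero. By (H3), every flat endomorphism of $V'_\R$ then commutes with $J$, and every flat alternating form on $V'_\R$ is $J$-invariant.

Choose a rational flat alternating form close to $Q$. It is positive at one point of $S$ and non-degenerate everywhere, so it is a polarization. After a further base change, $\cA'$ is induced by a map to a fine moduli space. This map is meromorphic on $\bar S$ by Borel's extension theorem \cite{Borel}. After blowing up $\bar S$, we may pull back a projective compactification of $\mathfrak{A}'$ and resolve it. This makes $\cA'$ a K\"ahler family, and Lemma~\ref{LemMero} gives (i).

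(ii) Let $V_i\subseteq V''$, and let $\gamma$ be a local monodromy. By (H1) some power $\gamma^m$ is unipotent, so it acts trivially on a unitary constituent of $V_{i,\C}$. The group $\operatorname{Aut}(\C)$ permutes the isomorphism classes of the constituents transitively. Hence $\gamma^m=1$ on $V_i$, and then $\gamma=1$ on $V_i$ by torsion-freeness.

Thus $V''$ extends to $\bar S$. Locally the period map takes values in a bounded convex domain, so it extends by Riemann's theorem and the maximum principle. The total space of the extended family is K\"ahler: add the pullback of a K\"ahler form on $\bar S$ to the Betti form. By Lemma~\ref{LemMero} the section $P''$ is meromorphic. It becomes holomorphic after blowing up $\bar S$.
\end{proof}

\section{Families over a compact base}\label{SecCompact}

In this section $M$ is a compact connected K\"ahler manifold of dimension $d$. We consider a family of tori $\cA\to M$ with a real polarization $Q$ and torsion-free monodromy group $\Gamma$, and a holomorphic section $P$.

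We assume given a holomorphic \textbf{algebraic reduction} $a\colon M\to M_0$. This is a surjection with connected fibers onto a projective manifold, such that every meromorphic function on $M$ comes from $M_0$. One exists after blowing up $M$; see \cite[\S3]{Ueno}.

A \emph{general fiber} $F$ is a fiber over a sufficiently small dense Zariski open subset $M_0^\circ$, over which $a$ is a submersion. Set $M^\circ=a^{-1}(M_0^\circ)$. Any meromorphic map from $M$ to a projective variety is constant on each general fiber.

\subsection{Along the fibers of the algebraic reduction}

\begin{prop}\label{PropCoset}
There is a family of subtori $\cB\subseteq\cA$, with rational homology $B\subseteq V$, such that for every general fiber $F$ the family $\cA|_F$ is constant and $P$ maps $F$ onto a coset of the fiber of $\cB$.
\end{prop}
\begin{proof}
Let $\mathfrak{H}$ be the Siegel space of complex structures on $V_\R$ which are polarized by $Q$. The group $\Gamma$ preserves a lattice, so it is discrete in $\operatorname{Sp}(V_\R,Q)$. Being torsion-free, it acts freely and properly on $\mathfrak{H}$. Let $\cU\to\Gamma\backslash\mathfrak{H}$ be the tautological family of tori, with Lie algebra bundle $\mathcal{L}$. Then $\cA$ is the pullback of $\cU$ by the period map $\Phi\colon M\to\Gamma\backslash\mathfrak{H}$, and $P$ is a holomorphic lift $\Psi\colon M\to\cU$ of $\Phi$.

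The canonical bundle of $\Gamma\backslash\mathfrak{H}$ has positive curvature. So the compact analytic set $Y=\Phi(M)$ is projective \cite{Grauert}. Hence $\Phi$ maps a general fiber $F$ to a point $y$, and $\cA|_F=\cU_y\times F$.

Let $\mathcal{T}$ be the kernel of $da$, a coherent subsheaf of the tangent sheaf of $M$. The map $d\Phi$ vanishes on $\mathcal{T}$ over $M^\circ$, and therefore everywhere. So $d\Psi$ restricts to a morphism $\mathcal{T}\to\Phi^*\mathcal{L}$. If $k$ is its generic rank, then its image defines a meromorphic map
\[
M\dashrightarrow\operatorname{Gr}(k,\mathcal{L}|_Y).
\]
The target is projective, so this map is also constant on $F$. In other words there is a $k$-plane $L\subseteq\mathcal{L}_y$ with $d\Psi(T_sF)=L$ for all $s$ in a dense open subset of $F$.

It follows that $\Psi(F)$ lies in a coset $x+\exp(L)$ and contains an open piece of it. Since $\Psi(F)$ is closed and analytic, it contains the whole coset. Thus $\exp(L)$ is a subtorus $B_F$, and $\Psi(F)=x+B_F$.

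As $F$ is compact K\"ahler, the map $H_1(F,\Q)\to H_1(B_F,\Q)$ is surjective. So $H_1(B_F,\Q)$ is the $\Q$-span of the periods of $\beta_P|_F$. The form $\beta_P$ is closed, and $M^\circ\to M_0^\circ$ is a locally trivial fibration. Hence these spans form a sub-local system $B$ on $M^\circ$. It is stable under $J$, and it extends to $M$ because $\pi_1(M^\circ)\to\pi_1(M)$ is surjective.
\end{proof}

\subsection{Construction of a polarization}

\begin{prop}\label{PropPol}
There is a family of subtori $\cC\supseteq\cB$ such that $\cC/\cB$ is polarizable and $P\bmod\cC$ is flat.
\end{prop}
\begin{proof}
Replace $\cA$ by $\cA/\cB$, with its induced real polarization. Then $\beta=\beta_P$ vanishes on the tangent spaces of the general fibers $F$. Let $e=\dim M_0$. If $e=0$, then $\beta=0$ and we take $\cC=0$. Assume $e\ge1$, and fix a K\"ahler form $h$ on $M_0$ with integral class.

\medskip
\noindent\framebox{Step 1: a rational bivector} By (H2) there is an equivariant projection $\rho$ of $\bigwedge^2V$ onto its space $\Lambda$ of invariants, defined over $\Q$. Set
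\[
\alpha=\rho(\beta\wedge\beta)\wedge a^*h^{e-1}.
\]
This is a closed $2e$-form on $M$ with values in the constant space $\Lambda_\R$. Its class lies in $H^{2e}(M,\Q)\otimes\Lambda$, because the class of $\beta$ is rational.

On $M^\circ$ the form $\alpha$ is closed and is killed by contraction with vertical vectors. The fibers are connected, so $\alpha=a^*\alpha_0$ for a form $\alpha_0$ of top degree on $M_0^\circ$. For every closed $(2d-2e)$-form $\theta$ on $M$, integration along the fibers gives
\begin{equation}\label{EqFubini}
\int_M\alpha\wedge\theta=\Big(\int_F\theta\Big)\,\Sigma,\qquad\text{where }\Sigma=\int_{M_0^\circ}\alpha_0\in\Lambda_\R.
\end{equation}
Taking for $\theta$ a power of a K\"ahler form shows that $\alpha_0$ is integrable and that $F$ has non-zero homology class. We can therefore choose $\theta$ with rational class and $\int_F\theta\ne0$. Then \eqref{EqFubini} shows that $\Sigma$ is rational.

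\medskip
\noindent\framebox{Step 2: positivity} Let a bivector $v\wedge w$ act on $V_\R$ by $x\mapsto Q(x,w)v-Q(x,v)w$. This embeds $\bigwedge^2V_\R$ equivariantly in $\operatorname{End}(V_\R)$, so we may view $\Sigma$ as an element of $E$. The bivector $v\wedge Jv$ acts as
\[
T_v\colon x\mapsto\langle x,v\rangle v+\langle x,Jv\rangle Jv.
\]
The operator $T_v$ is self-adjoint, semi-positive, and commutes with $J$.

At a point of $M^\circ$, choose tangent vectors $\xi_1,\ldots,\xi_e$ lifting an $h$-orthonormal complex basis, and put $v_j=\beta(\xi_j)$. By \eqref{EqLinear},
\[
\beta\wedge\beta\wedge a^*h^{e-1}=c\Big(\sum_jv_j\wedge Jv_j\Big)a^*h^e
\]
with a constant $c>0$. For $y\in E$ the functional $t\mapsto\tr(yt)$ is invariant under monodromy, so it factors through $\rho$. Therefore
\begin{equation}\label{EqTrace}
\tr(y\Sigma)=c\int_{M_0^\circ}\sum_j\tr(yT_{v_j})\,h^e\qquad\text{for all }y\in E.
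\end{equation}

Recall from $\mathsection$\ref{SubsecPol} that $y\mapsto y^*$ and $y\mapsto JyJ^{-1}$ preserve $E$ and do not depend on the point of $M$. Neither changes the right side of \eqref{EqTrace}. The trace form on $E$ is non-degenerate, since $\tr(y^*y)>0$ for $y\ne0$. Hence $\Sigma$ is self-adjoint and commutes with $J$.

Let $y$ be a spectral projector of $\Sigma$. It is a polynomial in $\Sigma$, so $y\in E$ and $\tr(yT_v)=2\langle yv,yv\rangle$. By \eqref{EqTrace}, all eigenvalues of $\Sigma$ are non-negative. If $y$ is the projector onto $\ker\Sigma$, then \eqref{EqTrace} gives $yv_j=0$ everywhere. So $\beta$ takes its values in the image of $\Sigma$.

\medskip
\noindent\framebox{Step 3: conclusion} Let $C\subseteq V$ be the smallest subspace with $\Sigma\in\bigwedge^2C$. It is a sub-local system over $\Q$ by Step~1. Moreover $C_\R$ is the image of the endomorphism $\Sigma$, so it is stable under $J$ by Step~2. Let $\cC$ be the corresponding family of subtori. Since $\beta$ takes values in $C_\R$, the section $P\bmod\cC$ is flat.

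The bivector $\Sigma\in\bigwedge^2C$ is non-degenerate, and its inverse is a flat rational alternating form on $C$. Up to sign this form is $(x,x')\mapsto Q(\Sigma^{-1}x,x')$. It is a polarization because $\Sigma$ is positive definite on $C_\R$ and commutes with $J$.
\end{proof}

\section{Proofs of the main results}\label{SecMain}

\subsection{Proof of Theorem~\ref{ThmStructure}}
Apply Proposition~\ref{PropBoundary}. After blowing up $\bar S$ and shrinking $S$, we may assume that $M=\bar S$ has a holomorphic algebraic reduction. Apply Propositions~\ref{PropCoset} and~\ref{PropPol} to $\cA''$ and $P''$. We obtain families of subtori $\cB''\subseteq\cC''\subseteq\cA''$ over $M$.

View the rational homology $B$ of $\cB''$ as a subspace of $V''\subseteq V$. Let $\cB\subseteq\cA$ be the corresponding family, and let $\cC\subseteq\cA$ be the preimage of $\cC''$. Then $\cA/\cC=\cA''/\cC''$, and we have an isogeny
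\begin{equation}\label{EqIsog}
\cC/\cB\longrightarrow\cA'\times_S(\cC''/\cB'').
\end{equation}

The section $P\bmod\cC$ is flat. By Lemma~\ref{LemFlat}(i) there are $N\ge1$ and a flat section $\sigma$, given by an invariant vector of $V''_\R$, such that $NP-\sigma$ lies in $\cC$. If $S_{\mathrm{tor}}$ is Zariski dense, then $P\bmod\cC$ has a torsion value. Being flat, it is then a torsion section, and we can take $\sigma=0$. This gives (iii).

After a finite \'etale cover of $M$, the polarizable family $\cC''/\cB''$ is the pullback of a universal abelian variety $\mathfrak{A}''$. The image of $NP-\sigma$ under \eqref{EqIsog} defines a map
\[
f\colon S\to\mathfrak{A}'\times\mathfrak{A}''.
\]
Its first component comes from $NP'$ and is meromorphic on $\bar S$. Its second component is holomorphic on $\bar S$. By the theorems of Remmert and Chow, the closure of $f(S)$ is an irreducible algebraic subvariety. Let $T$ be its smooth locus, and replace $S$ by $f^{-1}(T)$. Let $\cG$ be the pullback to $T$ of the product of the two universal families, and let $R$ be its tautological section. Then (i) holds.

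It remains to prove (ii), which we may check before passing to the last cover. Let $F$ be a general fiber of the algebraic reduction. The map to $\mathfrak{A}'$ defined by $P'$ is constant on $F\cap S$, so $\beta_{P'}$ vanishes there. By Proposition~\ref{PropCoset}, $\beta_{P''}(T_sF)=B_\R$ at a general point $s\in F$. Hence the image of $\beta_P$ contains $B_\R$ on a non-empty open set. Real-analytic maps attain their maximal rank on dense open sets, so
\[
\rk(P)=2g_{\cB}+\rk(P\bmod\cB)=2g_{\cB}+\rk(f^*R)=2g_{\cB}+\rk(R).
\]
The last equality holds because $f$ is generically a submersion. \qed

\subsection{Proof of Theorem~\ref{ThmRMM}}
If (ii) holds, then $b_P$ is a submersion on a dense open set, so the preimage of the rational points is dense. Thus (ii) implies (iii), and clearly (iii) implies (i).

Assume (i), which is preserved by base change. Apply Theorem~\ref{ThmStructure}. Then $\sigma=0$, and $\cC=\cA$ because $P$ generates. In particular $g=g_{\cB}+g_{\cG}$.

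The section $R$ generates $\cG$. Otherwise a non-zero multiple of $R$ would lie in a proper abelian subscheme, and pulling back would contradict the hypothesis on $P$. Moreover $R$ is torsion on $f(S_{\mathrm{tor}})$. This set is Zariski dense in $T$, since the preimage under $f$ of a proper algebraic subset is a proper Zariski closed subset of $S$. Theorem~\ref{ThmGH} gives $\rk(R)=2g_{\cG}$. Hence $\rk(P)=2g_{\cB}+2g_{\cG}=2g$. \qed

\subsection{Proof of Theorem~\ref{ThmRank}}
For every $\cD$ we have
\[
\rk(P)\le2g_{\cD}+\rk(P\bmod\cD)\le2g_{\cD}+2\var(P\bmod\cD).
\]
We must find a $\cD$ for which equality holds.

Apply Theorem~\ref{ThmStructure}. After multiplying $N$, $\sigma$ and $R$ by a common integer and making a base change, $R$ is a generating section of an abelian subscheme $\cG_1\subseteq\cG$. By Theorem~\ref{ThmGao}, after another base change there is $\cD_1\subseteq\cG_1$ with
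\[
\rk(R)=2g_{\cD_1}+2\var(R\bmod\cD_1).
\]
Here $R\bmod\cD_1$ is viewed as a section of $\cG_1/\cD_1$. Let $\cB\subseteq\cD\subseteq\cC_1\subseteq\cC$ be the families of subtori corresponding to $\cD_1$ and $\cG_1$, with rational homology $D$ and $C_1$. Then $g_{\cD}=g_{\cB}+g_{\cD_1}$.

The section $P\bmod\cC_1$ is flat and generates $\cA/\cC_1$. So this family is constant by Lemma~\ref{LemFlat}(ii). As in \eqref{EqSplit}, write $(V/D)_\R$ as the sum of $(C_1/D)_\R$ and a complement isomorphic to $(V/C_1)_\R$. On the complement, both $J$ and the component of $b_P$ are locally constant. On the first summand, $J$ is the complex structure of $f^*(\cG_1/\cD_1)$, and the component of $Nb_P$ is the Betti map of $f^*R\bmod\cD_1$ plus a constant. Hence $\var(P\bmod\cD)=\var(R\bmod\cD_1)$, and
\[
\rk(P)=2g_{\cB}+\rk(R)=2g_{\cD}+2\var(P\bmod\cD).
\]
This is the required equality. \qed

\section{Proofs of the applications}\label{SecApp}

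\begin{proof}[Proof of Corollary~\ref{CorDyn}]
Put $S=p^{-1}(B)$ and $\cA=S\times_BS$, with the first projection to $S$ and the diagonal as zero section. A resolution of the main component of $Y\times_{\bar B}Y$ makes $\cA$ a K\"ahler family. The graph of $\phi$ is a meromorphic section $P$, and $P(s)$ is the translation which $\phi$ induces on the fiber through $s$. So $P$ generates $\cA$, by the hypothesis on the orbit, and $S_{\mathrm{tor}}$ is the set of periodic points.

By Theorem~\ref{ThmRMM} the periodic points are dense and $\rk(P)=2g$. Locally $b_P(s)$ depends only on $p(s)$, so $\dim B\ge g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorBog}]
We argue as in the algebraic case \cite[Appendix~A]{Gao}. Let $P$ be the tautological section over the smooth locus $X^{\mathrm{sm}}$. Height zero means that $\rk(P)\le2k$. By Theorem~\ref{ThmRank} there is a $\cD$ with
\[
g_{\cD}+\var(P\bmod\cD)\le k.
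\]
The image of $\pi_1(X^{\mathrm{sm}})$ has finite index in $\pi_1(S)$. So we may assume that $\cD$ is defined over $S$.

Let $X'$ be the image of $X$ in $\cA/\cD$. Its general fiber has dimension $k'\ge k-g_{\cD}$. If $r$ is the generic rank of the period map of $\cA/\cD$, then $\var(P\bmod\cD)\ge k'+r$. These inequalities force
\[
r=0,\qquad k'=k-g_{\cD}=\var(P\bmod\cD).
\]
As $r=0$, the monodromy group of $\cA/\cD$ preserves both a lattice and an inner product, so it is finite. After a finite cover, $\cA/\cD=A_0\times S$.

The projection $X'\to A_0$ has generic rank $k'$, which is the dimension of a general fiber of $X'\to S$. So $X'$ contains an open piece of $Z\times S$, where $Z$ is a component of such a fiber. Both sets are irreducible of the same dimension, so $X'=Z\times S$. Finally $X$ is the preimage of $X'$ because $k=k'+g_{\cD}$.
\end{proof}

\appendix
\section{Two examples}\label{SecExamples}

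Let $\HH$ be the algebra of Hamilton quaternions, and let $\mathbb{S}=\{u\in\HH:u^2=-1\}$ be the unit sphere of pure quaternions.

\begin{eg}\label{EgNonAlg}
This is a variant of the quaternionic families of Shimura and Faltings \cite{Faltings}. Let $D$ be a quaternion algebra over a real quadratic field, with $D\otimes_\Q\R=M_2(\R)\times\HH$. Let $\mathcal{O}\subset D$ be an order, and let $\Gamma$ be a torsion-free subgroup of finite index in its units of norm one. The quotient $S$ of the upper half-plane by $\Gamma$ is a compact curve.

Let $\Gamma$ act on $V_\Z=\mathcal{O}$ by left multiplication, and fix $u\in\mathbb{S}$. On $M_2(\R)$, let $J_\tau$ be left multiplication by the complex structure of $\R^2$ attached to the point $\tau$. On $\HH$, let it be right multiplication by $u$. Each summand has a real polarization, so we obtain a non-isotrivial K\"ahler family of $4$-dimensional tori over $S$.

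A polarization would restrict on $\HH$ to a non-zero alternating form invariant under left multiplication by $\operatorname{SU}(2)$. Such a form is compatible with only two values of $u$. As there are countably many rational forms, the family is polarizable for at most countably many $u$.
\end{eg}

\begin{proof}[Proof of Theorem~\ref{ThmTwistor}]
We use the twistor family of a flat $4$-torus, which goes back to Blanchard \cite{Blanchard}. Let $V_\R=\HH$ and $V_\Z=\Z+\Z i+\Z j+\Z k$. For $u\in\mathbb{S}$, let $J_u$ be left multiplication by $u$, and let $F_u\subseteq V_\C$ be its eigenspace for $-\sqrt{-1}$.

The planes $F_u$ form one ruling of the quadric defined by the norm, which identifies $\mathbb{S}$ with $\mathbb{P}^1(\C)$. So the tori $V_\C/(F_u+V_\Z)$ form a holomorphic family over $\mathbb{P}^1$, and each vector of $V_\C$ defines a holomorphic section.

Let $P$ be the section defined by $1\otimes\sqrt{-1}\in\HH\otimes_\R\C$. Under the identification $V_\C/F_u=(V_\R,J_u)$ this vector becomes $J_u\cdot1=u$. Hence
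\[
b_P(u)=u\bmod V_\Z.
\]
The torsion values of $P$ are thus the rational points of the sphere $\mathbb{S}$, and these are dense.

Finally, a subspace of $\HH$ stable under every $J_u$ is a left ideal. So the only proper family of subtori is zero. Since $P$ is not a torsion section, it generates.
\end{proof}

\end{document}
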